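\documentclass{amsart}
\usepackage[a4paper,centering,textwidth=145mm,textheight=195mm]{geometry}
\usepackage{amssymb}

\newcommand{\op}{\dag}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}

\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\id}{id}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{question}{Question}
\newtheorem*{corol*}{Corollary}

\theoremstyle{remark}
\newtheorem*{remk}{Remark}

\title[The Artin--Springer theorem in arbitrary Schur index]{The
  Artin--Springer theorem in arbitrary Schur index:\\ dihedral
  extensions and a unitary counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

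\begin{abstract}
An anisotropic generalized quadratic form over a division algebra of
arbitrary Schur index is shown to remain anisotropic over every
odd-degree extension whose normal closure has a solvable automorphism
group with elementary abelian Sylow $2$-subgroups. This includes all
cubic extensions. The proof works in every characteristic, and also
applies to symplectic and unitary groups. In the unitary case, for
every index that is not a power of~$2$, we construct an anisotropic
hermitian form that becomes isotropic over an extension of degree
prime to twice the index. This gives a negative answer to a question
of Parimala--Sridharan--Suresh.
\end{abstract}

\maketitle

By the theorem of Artin and Springer, a quadratic form that has a
nontrivial zero over an extension of odd degree already has one over
the base field (see~\cite{Sp}, and \cite[Cor.~18.5]{EKM} for arbitrary
characteristic). The non-trialitarian groups of type~$\mathsf{D}$ are
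described by generalized quadratic forms over division
algebras~\cite{Tits}, and it is a long-standing problem whether the
theorem extends to them, see~\cite[\S\,7]{ABGV}:

\begin{question}
  Let $D$ be a central division algebra over a field $k$, with an
  involution of the first kind, and let $L/k$ be a field extension of
  odd degree. Does every anisotropic generalized quadratic space over
  $D$ remain anisotropic over $L$?
\end{question}

By work of Karpenko~\cite{Kar}, and of Medhi in characteristic~$2$
(see the introduction of~\cite{QT}), a positive answer for all $L$ is
equivalent to the preservation of anisotropy under generic splitting
of~$D$.

The answer is positive in Schur index~$2$. This is due to
Parimala--Sridharan--Suresh~\cite{PSS} in characteristic different
from~$2$. Qu\'eguiner-Mathieu and Tignol~\cite{QT} gave a direct proof
valid over all fields, and another was found by Nokhodkar~\cite{No1}.
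In higher index, positive answers are known for special forms in
characteristic different from~$2$: forms of dimension~$2$, by
Bayer--Lenstra~\cite{BL}, and forms whose adjoint involution is
totally decomposable or has degree~$12$, see
Black--Qu\'eguiner-Mathieu~\cite{BQ}. For arbitrary forms in arbitrary
index, the strongest result we know of is the recent theorem of
Nokhodkar~\cite{No2}, which settles the case where $L/k$ is Galois. We
go beyond the Galois case as follows:

\begin{thmA}
  Let $L/k$ be an extension of odd degree of an arbitrary field, with
  normal closure $\widetilde L$. Assume that $\Aut(\widetilde L/k)$ is
  solvable and that its Sylow $2$-subgroups are elementary abelian.
  Then every anisotropic generalized quadratic space over a central
  division $k$-algebra $D$, of any index, remains anisotropic
  over~$L$.

  The same holds for even hermitian and skew-hermitian spaces over a
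  division algebra $D$ with an involution of either kind, where $k$ is
  the field of symmetric central elements, provided that the index of
  $D$ is prime to the odd part of $[\widetilde L:k]$.
\end{thmA}

The last proviso is automatic for involutions of the first kind, since
the index is then a power of~$2$. The hypothesis on
$\Aut(\widetilde L/k)$ holds whenever $[\widetilde L:k]$ is not
divisible by~$4$: the group then has a subgroup of odd order and index
at most~$2$, so it is solvable by the Feit--Thompson
theorem~\cite{FT}. Thus, besides Galois extensions, Theorem~A covers
all cubic extensions, all purely inseparable extensions of odd degree,
and all solvable extensions of prime degree $p\equiv3\bmod4$. It also
applies to towers of such extensions. By the correspondence between
generalized quadratic forms and quadratic pairs (see~\cite[\S\,1]{ET}),
it can be restated as follows:

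\begin{corol*}
  The Witt index of a quadratic pair on a central simple algebra over
  an arbitrary field $k$ does not change under scalar extension to a
  field $L$ as in Theorem~A. In particular, it does not change under
  cubic extensions.
\end{corol*}

For involutions of the second kind, it was shown
in~\cite[\S\,4]{PSS} that an anisotropic form may become isotropic over
an odd-degree extension. Parimala, Sridharan and Suresh therefore asked
whether anisotropy is preserved when $[L:k]$ is prime to twice the
index. This is question~(i$'$) of~\cite{BQ}, and it is still listed as
open in~\cite{No2}. We show that the answer is negative:

\begin{thmB}
  Let $r$ be a positive integer with an odd prime factor $p$, and let
  $d\geq p$ be an integer prime to $2r$. In every characteristic,
  there exist a division algebra $D$ of index $r$ with an involution
  of the second kind over a field $k$, an anisotropic hermitian space
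  of dimension~$3$ over $D$, and a separable field extension $L/k$ of
  degree $d$ over which this space is isotropic.
\end{thmB}

For example, one may take $r=3$ and $d=5$. By Theorem~A, no
counterexample has smaller degree~$d$.

We do not settle the Question above in full, and we obtain nothing new
on generic splitting. The extensions of smallest degree that Theorem~A
leaves out are the quintic ones with Galois group of order $20$, $60$
or $120$, and the construction behind Theorem~B does not apply when
the index is a power of~$2$.

Our proof of Theorem~A shares its starting point with~\cite{No2}: split
off a hyperbolic plane over $L$, and descend its orthogonal complement
$M$ to $k$. For cyclic extensions of prime degree $p$, Nokhodkar
descends anisotropic forms of dimension less than $p$ whose isometry
class is invariant. We carry out the descent for dihedral extensions,
in any dimension. A dihedral group is generated by two involutions, and
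Witt cancellation lifts each of them to a semilinear involution of $M$
over the Galois closure. The two lifts satisfy the dihedral relation up
to a single isometry $u$. For a general choice of the lifts, a
determinant over the commutative algebra generated by $u$ provides the
correction that removes $u$. The cyclic case is reproved on the way,
and inseparable extensions are reached by deforming cyclic ones.

Theorem~B rests on the idea behind the example in~\cite{PSS}, and on
Parimala's observation~\cite{Pa} that such examples give varieties with
a zero-cycle of degree~$1$ but no rational point. What we add is that
points of degrees $2$ and $p$ can be merged into one point of
degree~$d$, over a larger field where the form is still anisotropic.

The first section collects the facts we need on forms and their
isometries. The descent is carried out in~\S\,\ref{sec:descent}, and
the two theorems are proved in~\S\,\ref{sec:proofA}
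and~\S\,\ref{sec:proofB}.

\subsection*{Notation}
Our general references are~\cite{Knus} and~\cite{BoI}. In
\S\S\,\ref{sec:forms}--\ref{sec:proofA}, $D$ is a division algebra of
degree $r$ over its center $Z$, with an involution
$x\mapsto\overline x$, and $k$ is the subfield of $Z$ fixed by the
involution. Scalar extension from $k$ to a commutative $k$-algebra $R$
is denoted by a subscript $R$. If $L/k$ is a field extension of degree
prime to $2r$, then $Z_L$ is a field and $D_L$ is a division algebra.
We write $\Omega$ for an algebraic closure of $k$.

\section{Generalized quadratic forms and their isometries}
\label{sec:forms}

To treat the three types of classical groups at once, we use forms with
a form parameter, as in~\cite[Ch.~I]{Knus}. The material
in~\S\,\ref{subsec:def} and~\S\,\ref{subsec:ext} is standard.

\subsection{Definitions}
\label{subsec:def}

Fix $\varepsilon=\pm1$, and let $\Lambda$ be one of the $k$-subspaces
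\[
  \Lambda_{\min}=\{x+\varepsilon\overline x\mid x\in D\}
  \quad\subset\quad
  \Lambda_{\max}=\{x\in D\mid \overline x=\varepsilon x\}.
\]
These coincide unless $\charac k=2$ and $Z=k$. Let $R$ be a commutative
$k$-algebra and $V$ a free right $D_R$-module of finite rank. For a
sesquilinear form $s$ on $V$, let $s^\op(v,w)=\overline{s(w,v)}$ and
\[
  h=s-\varepsilon s^\op,\qquad
  q(v)=s(v,v)+\Lambda_R\in D_R/\Lambda_R.
\]
If $h$ is nonsingular, we call $(V,h,q)$ a \emph{space} over $D_R$, and
we usually denote it by $V$. \emph{Isometries} are required to preserve
both $h$ and $q$. The space is \emph{isotropic} if $q(v)=0$ for some
$v\neq0$. For $v$, $w\in V$ and $x\in D_R$ we have
\begin{equation}
  \label{eq:q}
  q(v+w)=q(v)+q(w)+h(v,w),\qquad q(vx)=\overline x\,q(v)\,x,
\end{equation}
\begin{equation}
  \label{eq:h}
  h(v,w)\equiv h(w,v)\bmod\Lambda_R,\qquad
  h(v,v)=y-\varepsilon\overline y\quad\text{for every $y\in q(v)$.}
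\end{equation}

Generalized quadratic spaces are the spaces of orthogonal type with
$Z=k$ and $\Lambda=\Lambda_{\min}$. Those of~\cite{QT} are obtained
when $D$ is a quaternion algebra with its canonical involution and
$\varepsilon=1$. If $\Lambda=\Lambda_{\max}$, then \eqref{eq:h} shows
that $h$ determines $q$, and that $q(v)=0$ if and only if $h(v,v)=0$.
In this case spaces are just the even $(-\varepsilon)$-hermitian
spaces. Recall that every $(\pm1)$-hermitian form is even if
$\charac k\neq2$ or $Z\neq k$.

The \emph{hyperbolic plane} $\HH$ is the module $D^2$ with
$s\bigl((x_1,x_2),(y_1,y_2)\bigr)=\overline{x_1}y_2$. We use the
following forms of Witt's theorems over a field extension $F$ of $k$,
see~\cite[Ch.~I, \S\,6 and \S\,9]{Knus} or~\cite[Ch.~7, \S\,9]{Sch}:
\begin{enumerate}
\item[(W1)]
  If $D_F$ is a division algebra, every isotropic space over $D_F$ has
  the form $M\perp\HH_F$. If $h$ and $q$ vanish on a subspace of half
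  the dimension, the space is a sum of copies of $\HH_F$.
\item[(W2)]
  If $M\perp\HH_F\simeq M'\perp\HH_F$, then $M\simeq M'$.
\end{enumerate}
In (W2), $D_F$ need not be a division algebra. Morita equivalence
reduces the statement to that case if $Z_F$ is a field; otherwise,
spaces are classified by their rank.

\subsection{Scalar extension}
\label{subsec:ext}

\begin{lemma}
  \label{lem:laurent}
  The algebra $D_{k((x))}$ is a division algebra, and every anisotropic
  space over $D$ remains anisotropic over $k((x))$.
\end{lemma}

\begin{proof}
  We have $D_{k((x))}=D((x))$. If $v_ix^i$ is the lowest term of a
  nonzero vector $v\in V((x))$, then the coefficient of $x^{2i}$ in
  $q(v)$ is $q(v_i)\neq0$.
\end{proof}

The next lemma is the theorem of Bayer--Lenstra~\cite{BL}. We recall
the proof to show that it holds in the present setting.

\begin{lemma}
  \label{lem:transfer}
  Let $L=k(\alpha)$ be a field extension of odd degree, and let $V$,
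  $V'$ be spaces over $D$. If $V_L\simeq V'_L$, then $V\simeq V'$.
\end{lemma}

\begin{proof}
  Let $[L:k]=2m+1$, and define a $k$-linear map $\lambda\colon L\to k$
  by $\lambda(1)=1$ and $\lambda(\alpha^i)=0$ for $1\leq i\leq 2m$. The
  map $\id\otimes\lambda\colon D_L\to D$ carries $\Lambda_L$ to
  $\Lambda$. Composing $h$ and $q$ with this map turns $V_L$ and $V'_L$
  into isometric spaces over $D$. The first is defined by $s\otimes b$,
  where $b(y,z)=\lambda(yz)$ is a nonsingular symmetric bilinear form
  on $L$. Now $L=k\perp\ker\lambda$, and $b$ vanishes on the span of
  $\alpha$, \ldots, $\alpha^m$, which has half the dimension of
  $\ker\lambda$. By (W1), the first space is the sum of $V$ and
  $m\dim_DV$ hyperbolic planes. The same applies to $V'$, and (W2)
  completes the proof.
\end{proof}

\subsection{The algebra generated by an isometry}
\label{subsec:isom}

In this subsection, $N$ is an \'etale $k$-algebra, $M$ is a space of
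rank $m\geq1$ over $D_N$, and $u$ is an isometry of $M$. Let
\[
  S=Z_N[u]\subset\End_{D_N}(M).
\]
This commutative algebra is finite-dimensional over $k$, so it contains
$u^{-1}$. It is therefore stable under the involution $*$ adjoint to
$h$, since $u^*=u^{-1}$ and $z^*=\overline z$ for $z\in Z_N$.

\begin{lemma}
  \label{lem:unitary}
  For every $w\in S^\times$, the element $w(w^*)^{-1}$ is an isometry
  of $M$.
\end{lemma}

\begin{proof}
  This element preserves $h$ because $S$ is commutative, which suffices
  if $\Lambda=\Lambda_{\max}$. We may thus assume $Z=k$ and write
  $w=\sum_ia_iu^i$ with $a_i\in N$, so $w^*=\sum_ia_iu^{-i}$.
  By~\eqref{eq:q}, for $v\in M$,
  \[
    q(wv)=\sum_ia_i^2\,q(v)+\sum_{i<j}a_ia_j\,h(u^iv,u^jv).
  \]
  By~\eqref{eq:h} we have
  $h(u^iv,u^jv)=h(u^{-j}v,u^{-i}v)\equiv h(u^{-i}v,u^{-j}v)$ modulo
  $\Lambda_N$. Hence $q(wv)=q(w^*v)$. Substituting $(w^*)^{-1}v$ for
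  $v$ yields the lemma.
\end{proof}

We say that $u$ is \emph{regular} if $1$, $u$, \ldots, $u^{mr-1}$ are
linearly independent over $Z_N$. This amounts to the injectivity of a
$k$-linear map, so it is an open condition on $u$ that can be checked
over $\Omega$. We use the same definition for isometries of spaces over
$D_\Omega$.

By Morita equivalence, the isometry group of a space of rank $m$ over
$D_\Omega$ is $\Orth(W)$, $\Sp(W)$ or $\GL(W)$, for some
$\Omega$-vector space $W$ of dimension $mr$. As a representation of
this group, the space is $W^r$ in the first two cases and
$W^r\oplus(W^*)^r$ in the third, where the two summands correspond to
the two factors of $Z_\Omega$. Thus an isometry is regular if and only
if its minimal polynomial on $W$ has degree $\dim W$. Note also that
the identity component of the isometry group of a space is a connected
reductive group, see~\cite[\S\,23]{BoI}.

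\begin{lemma}
  \label{lem:regular}
  (a) If $u$ is regular, then $M$ is a free $S$-module of rank $r$.\\
  (b) Every connected component of the isometry group of a nonzero
  space over $D_\Omega$ contains a regular element.
\end{lemma}

\begin{proof}
  (a) For each primitive idempotent $e$ of $Z_N\otimes_k\Omega$, the
  module $(M\otimes_k\Omega)e$ is a sum of $r$ copies of a vector space
  of dimension $mr$ on which $u$ has a minimal polynomial of degree
  $mr$. Each copy is free of rank~$1$ over $(S\otimes_k\Omega)e$.
  Therefore $M\otimes_k\Omega\simeq(S\otimes_k\Omega)^r$, and
  $M\simeq S^r$ by the Noether--Deuring theorem.

  (b) In the identity component, a general element of a maximal torus
  has distinct eigenvalues on $W$. There is a second component only for
  $\Orth(W)$. If $\dim W$ is odd, it is the image of the first under
  multiplication by $-1$. If $\dim W$ is even, write $W$ as a sum of
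  hyperbolic planes. Take the isometry that exchanges the two vectors
  of a hyperbolic base of the first plane, and has eigenvalues $a_i$,
  $a_i^{-1}$ on the $i$-th plane for $i\geq2$, with the $a_i$ general.
  It lies in the second component, and its minimal polynomial
  $(X^2-1)\prod_i(X-a_i)(X-a_i^{-1})$ has degree $\dim W$.
\end{proof}

\section{Semi-isometries and dihedral descent}
\label{sec:descent}

Throughout this section, $n\geq3$ is an odd integer and
\[
  \Gamma=\langle\sigma,\rho\mid\sigma^n=\rho^2=(\sigma\rho)^2=1\rangle
\]
is the dihedral group of order $2n$. We fix a Galois $k$-algebra $N$
with group $\Gamma$ (see~\cite[\S\,18.B]{BoI}) such that the subalgebra
$L=N^\rho$ is a field. We call such a field a \emph{dihedral extension}
of degree $n$. The algebra $N$ need not be a field, so cyclic
extensions are included: if $L/k$ is cyclic of degree $n$ with
generator $\sigma_0$, take $N=L\times L$ with
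\[
  \sigma(x,y)=(\sigma_0x,\sigma_0^{-1}y)\qquad\text{and}\qquad
  \rho(x,y)=(y,x).
\]

The group $\Gamma$ acts on $D_N$ and on $D_N/\Lambda_N$. For
$\gamma\in\Gamma$, a \emph{$\gamma$-semi-isometry} of a space over
$D_N$ is an additive bijection $f$ of the space to itself such that
\[
  f(vx)=f(v)\gamma(x),\qquad h(fv,fw)=\gamma\bigl(h(v,w)\bigr),\qquad
  q(fv)=\gamma\bigl(q(v)\bigr)
\]
for all vectors $v$, $w$ and all $x\in D_N$. If $M$ is a space over
$D_L$, then $\id\otimes\rho$ is a $\rho$-semi-isometry of
$M_N=M\otimes_LN$, which we denote again by $\rho$. Its set of fixed
vectors is $M$.

\begin{lemma}
  \label{lem:generic}
  Assume $k$ is infinite. Let $M$ be a nonzero space over $D_L$ such
  that $M_N$ has a $\sigma$-semi-isometry. Then $M_N$ has a
  $\sigma$-semi-isometry $t$ such that $(t\rho)^2=1$ and the isometry
  $t^n$ is regular.
\end{lemma}

\begin{proof}
  Let $c$ be the $\frac{n+1}2$-th power of a $\sigma$-semi-isometry.
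  Then $\pi=c\rho c^{-1}$ is a $\sigma\rho$-semi-isometry, and
  $\pi^2=1$. Let $G$ be the identity component of the isometry group of
  $M$. For $g\in G(N)$, define
  \[
    t_g=g\pi g^{-1}\rho\qquad\text{and}\qquad u_g=t_g^n.
  \]
  Then $t_g$ is a $\sigma$-semi-isometry with $(t_g\rho)^2=1$. Hence
  $u_g$ is an isometry, and $\rho u_g\rho=u_g^{-1}$.

  The same formulas define a morphism of $k$-varieties $g\mapsto u_g$
  on the Weil restriction $\mathbf G=R_{N/k}(G_N)$, and the condition
  that $u_g$ be regular defines an open subset of $\mathbf G$. Since
  $\mathbf G$ is connected and reductive and $k$ is infinite,
  $\mathbf G(k)=G(N)$ is Zariski-dense in $\mathbf G$,
  see~\cite[Cor.~18.3]{Bo}. It therefore suffices to find
  $g\in\mathbf G(\Omega)$ such that $u_g$ is regular.

  The group $\Gamma$ permutes the $2n$ primitive idempotents $e$ of
  $N\otimes_k\Omega$ simply transitively. Accordingly,
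  \[
    M_N\otimes_k\Omega=\bigoplus_eM_e\qquad\text{and}\qquad
    \mathbf G(\Omega)=\prod_eG_e,
  \]
  where $M_e$ is a space over $D_\Omega$ and $G_e$ is the identity
  component of its isometry group. Each $\gamma$-semi-isometry induces
  isometries $M_e\to M_{\gamma e}$.

  Fix $e$, and consider elements $g$ whose components other than $g_e$
  are trivial. Then $g\pi g^{-1}$ agrees with $\pi$ on every summand
  except $M_e$ and $M_{\sigma\rho e}$, and it agrees with $g_e\pi$ on
  $M_{\sigma\rho e}$. When $t_g^n$ is applied to $M_e$, the map
  $g\pi g^{-1}$ is applied successively to $M_{\rho\sigma^ie}$ for
  $i=0$, \ldots, $n-1$. We never have $\rho\sigma^i=1$, and
  $\rho\sigma^i=\sigma\rho$ only for $i=n-1$. Thus only the last step
  depends on $g$, and
  \[
    u_g|_{M_e}=g_e\circ u_1|_{M_e}.
  \]
  As $g_e$ varies, this isometry runs through a connected component of
  the isometry group of $M_e$. By Lemma~\ref{lem:regular}(b) we may
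  choose $g_e$ so that it is regular. Finally, $t_g$ and $\rho$
  generate a group that permutes the summands transitively and
  conjugates $u_g$ to $u_g^{\pm1}$. Hence $u_g$ is regular on every
  summand.
\end{proof}

The following descent result is the core of the proof of Theorem~A.

\begin{prop}
  \label{prop:descent}
  Assume $k$ is infinite and $n$ is prime to $2r$. Let $M$ be a space
  over $D_L$ such that $M_N$ has a $\sigma$-semi-isometry. Then
  $M\simeq(M_0)_L$ for some space $M_0$ over $D$.
\end{prop}

\begin{proof}
  We may assume $M\neq0$. Choose $t$ as in Lemma~\ref{lem:generic}, and
  let
  \[
    u=t^n,\qquad \pi=t\rho,\qquad S=Z_N[u].
  \]
  Conjugation by $t$ and by $\rho$ preserves $Z_N$, and
  $tut^{-1}=u$, $\rho u\rho=u^{-1}$. Since $S$ is commutative and
  contains $t^n$, conjugation defines an action of $\Gamma$ on $S$.
  This action commutes with $*$, because $t$ and $\rho$ are
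  semi-isometries. For $a\in S^\times$, let
  \[
    \nu(a)=a\cdot\sigma(a)\cdots\sigma^{n-1}(a).
  \]
  The map $\nu$ is a homomorphism that commutes with $*$ and with the
  action of $\Gamma$. Moreover, $\nu(u)=u^n$ and $(at)^n=\nu(a)u$.
  \medbreak

  \noindent\textit{Claim:} There is an isometry $z\in S^\times$ such
  that $\nu(z)=u^{-1}$ and $\pi z\pi=z^{-1}$.
  \medbreak

  By Lemma~\ref{lem:regular}(a), $M_N$ is free of rank $r$ over $S$.
  The map $t$ is $\sigma$-semilinear for this module structure. If $T$
  is its matrix in some $S$-base, the equation $t^n=u$ reads
  \[
    T\cdot\sigma(T)\cdots\sigma^{n-1}(T)=u\cdot1_r.
  \]
  Hence $w=\det T\in S^\times$ satisfies $\nu(w)=u^r$. By
  Lemma~\ref{lem:unitary}, $y=w(w^*)^{-1}$ is an isometry, and
  $\nu(y)=u^{2r}$. Since $\pi u\pi=u^{-1}$, the isometry
  $y'=y\,(\pi y\pi)^{-1}\in S^\times$ satisfies
  \[
    \nu(y')=u^{4r}\qquad\text{and}\qquad \pi y'\pi=(y')^{-1}.
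  \]
  Choose $i$, $j\in\Z$ with $4ri+nj=-1$. Then $z=(y')^iu^j$ has the
  properties in the claim.
  \medbreak

  Now $zt$ is a $\sigma$-semi-isometry, and
  \[
    (zt)^n=\nu(z)u=1,\qquad (zt\rho)^2=z\pi z\pi=1.
  \]
  Therefore $zt$ and $\rho$ define an action of $\Gamma$ on $M_N$ by
  semi-isometries. Let $M_0$ be the $D$-vector space of fixed vectors.
  By Galois descent, $M_0\otimes_kN=M_N$, and taking fixed vectors
  under $\rho$ yields $M_0\otimes_kL=M$. On $M_0$, the maps $h$ and $q$
  take values in $D$ and in $(D_N/\Lambda_N)^\Gamma=D/\Lambda$
  respectively, and $h$ is nonsingular. To see that they come from a
  sesquilinear form, pick a base $(v_i)$ of $M_0$ and define $s$ by
  $s(v_i,v_j)=h(v_i,v_j)$ for $i<j$, $s(v_i,v_j)=0$ for $i>j$, and
  $s(v_i,v_i)\in q(v_i)$. By~\eqref{eq:q} and \eqref{eq:h}, this form
  yields $h$ and $q$. Thus $M_0$ is a space over $D$ with
  $(M_0)_L=M$.
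\end{proof}

\section{Proof of Theorem A}
\label{sec:proofA}

We deal first with dihedral extensions and with inseparable extensions
of prime degree. The theorem is deduced from these two cases at the end
of the section. Throughout, $V$ is an anisotropic space over $D$.

\begin{prop}
  \label{prop:dihedral}
  If $L/k$ is a dihedral extension of degree prime to $2r$, then $V_L$
  is anisotropic.
\end{prop}

\begin{proof}
  We use the notation of~\S\,\ref{sec:descent}. By
  Lemma~\ref{lem:laurent} we may extend scalars from $k$ to $k((x))$,
  and thus assume that $k$ is infinite. Suppose $V_L$ is isotropic.
  Since $D_L$ is a division algebra, (W1) yields $V_L=M\perp H$ with
  $H\simeq\HH_L$. The group $\Gamma$ acts on $V_N=V\otimes_kN$ by
  semi-isometries, so
  \[
    M_N\perp H_N=V_N=\sigma(M_N)\perp\sigma(H_N).
  \]
  The image under $\sigma$ of a hyperbolic base of $H_N$ is a
  hyperbolic base of $\sigma(H_N)$. Applying (W2) over each factor of
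  $N$, we obtain an isometry $\varphi\colon\sigma(M_N)\to M_N$. Then
  $\varphi\circ\sigma$ is a $\sigma$-semi-isometry of $M_N$, and
  Proposition~\ref{prop:descent} yields a space $M_0$ over $D$ such that
  $V_L\simeq(M_0\perp\HH)_L$. As $L/k$ is separable of odd degree,
  Lemma~\ref{lem:transfer} shows that $V\simeq M_0\perp\HH$. This is
  impossible because $V$ is anisotropic.
\end{proof}

\begin{prop}
  \label{prop:insep}
  If $L/k$ is purely inseparable of degree $p=\charac k$, and $p$ is
  prime to $2r$, then $V_L$ is anisotropic.
\end{prop}

\begin{proof}
  Write $L=k(a^{1/p})$ with $a\in k$, and consider
  \[
    R=k[[x]][Y]/(Y^p-x^{p-1}Y-a).
  \]
  This ring is free of rank $p$ over $k[[x]]$, and $R/xR=L$. Hence it
  is a complete discrete valuation ring with uniformizer $x$. Its field
  of fractions $L'$ is cyclic of degree $p$ over $k((x))$, with
  generator $Y\mapsto Y+x$. By Lemma~\ref{lem:laurent} and
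  Proposition~\ref{prop:dihedral}, $V_{L'}$ is anisotropic.

  Suppose $V_L$ has a nonzero isotropic vector. We lift it by the usual
  Hensel argument (compare~\cite[\S\,3]{No2}). Since $D_L$ is a
  division algebra and $h$ is nonsingular, there are $v_1$, $w\in V_R$
  such that $h(v_1,w)\equiv1\bmod x$ and $q(v_1)$ has a representative
  in $xD_R$. Assume $v_i\equiv v_1\bmod x$ and $q(v_i)$ has a
  representative $c\in x^iD_R$, and let $v_{i+1}=v_i-wc$.
  By~\eqref{eq:q}, $q(v_{i+1})$ is represented by
  \[
    \bigl(1-h(v_i,w)\bigr)c+\overline c\,s(w,w)\,c\in x^{i+1}D_R.
  \]
  The sequence $(v_i)$ therefore converges to a nonzero isotropic
  vector in $V_R\subset V_{L'}$, a contradiction.
\end{proof}

\begin{lemma}
  \label{lem:chain}
  Let $\Delta$ be a finite solvable group with an elementary abelian
  Sylow $2$-subgroup $P$. There is a chain of subgroups
  $P=P_0\subset P_1\subset\cdots\subset P_\ell=\Delta$ such that each
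  index $[P_i:P_{i-1}]$ is an odd prime $p_i$, and $P_i$ acts on
  $P_i/P_{i-1}$ through a cyclic group of order $p_i$ or a dihedral
  group of order $2p_i$.
\end{lemma}

\begin{proof}
  Let $A\subset B$ be consecutive terms of a chief series of $\Delta$.
  It suffices to link $PA$ to $PB$ by such a chain. The group $B/A$ is
  an elementary abelian $p$-group for some prime $p$. If $p=2$, then
  $[PB:PA]$ is both odd and a power of~$2$, so $PA=PB$. If $p$ is odd,
  then $P$ acts on the $\mathbb{F}_p$-vector space $B/A$ by commuting
  involutions, which can be simultaneously diagonalized. Hence there
  are subgroups
  \[
    A=B_0\subset B_1\subset\cdots\subset B_m=B,
  \]
  normalized by $PB$, such that $B_i/B_{i-1}\simeq\Z/p\Z$ and $P$ acts
  on this quotient by $\pm1$. Since $P\cap B_i\subset B_{i-1}$, the
  coset space $PB_i/PB_{i-1}$ can be identified with $B_i/B_{i-1}$. The
  group $B_i$ acts on it by translations and $P$ acts by $\pm1$. Thus
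  the subgroups $PB_i$ form the required chain.
\end{proof}

\begin{proof}[Proof of Theorem~A]
  In all the cases of the theorem, $r$ is prime to the odd part of
  $[\widetilde L:k]$. Therefore $D$ remains a division algebra over
  every subfield of $\widetilde L$ of odd degree over $k$, and the
  propositions above can be applied over any such field.

  Let $L_s\subset\widetilde L_s$ be the separable closures of $k$ in
  $L$ and $\widetilde L$. Then $\widetilde L_s/k$ is Galois with group
  $\Delta=\Aut(\widetilde L/k)$. Since $[L_s:k]$ is odd, the subgroup
  fixing $L_s$ contains a Sylow $2$-subgroup $P$ of $\Delta$. So $L_s$
  lies in the fixed field $E$ of $P$ in $\widetilde L_s$. By
  Lemma~\ref{lem:chain}, $E/k$ is a tower of dihedral extensions in the
  sense of~\S\,\ref{sec:descent}, whose degrees are odd primes dividing
  $[\widetilde L:k]$. Proposition~\ref{prop:dihedral} shows that $V_E$
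  is anisotropic, hence so is $V_{L_s}$.

  If $L\neq L_s$, then $p=\charac k$ divides $[L:k]$, so it is prime to
  $2r$. The extension $L/L_s$ is a tower of purely inseparable
  extensions of degree $p$, and Proposition~\ref{prop:insep} shows that
  $V_L$ is anisotropic.
\end{proof}

The Corollary follows by applying the theorem to the anisotropic
kernel of a generalized quadratic space that defines the quadratic pair.

\section{Proof of Theorem B}
\label{sec:proofB}

Throughout this section, $r$, $p$ and $d$ are as in Theorem~B. We first
construct, following the idea of~\cite[\S\,4]{PSS} and~\cite{Pa}, an
anisotropic space $V$ over a field $F$, together with a variety of
isotropic vectors that has points of degrees $2$ and $p$. The field $k$
of the theorem will be a function field over $F$.

Let $k_0$ be a field that contains an element $\iota$ with $\iota^2=-1$
and has a cyclic extension $\ell$ of degree $r$, with generator $\tau$.
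Such fields exist in every characteristic: let $\tau$ permute $r$
indeterminates cyclically over an algebraically closed field. Let $D_0$
be the division ring of fractions of the twisted polynomial ring
$\ell[j;\tau]$, where
\[
  jc=\tau(c)j\qquad\text{for $c\in\ell$.}
\]
It has degree $r$ over its center $k_0(j^r)$. The formulas
$\overline c=c$ for $c\in\ell$ and $\overline\jmath=j^{-1}$ define an
involution of the second kind on $D_0$, whose field of symmetric
central elements is $F_0=k_0(j^r+j^{-r})$. For indeterminates $x$
and $y$, let
\[
  F=F_0(x,y)\qquad\text{and}\qquad D=D_0\otimes_{F_0}F.
\]
The center $Z$ of the division algebra $D$ is a separable quadratic
extension of $F$. Consider the space $V=D^3$ with the hermitian form
$h=\langle1,x,y\rangle$, so
\[
  h(v,v)=\overline{v_1}v_1+x\,\overline{v_2}v_2+y\,\overline{v_3}v_3
  \qquad\text{for $v=(v_1,v_2,v_3)$.}
\]
This form is anisotropic. Indeed, we may assume that the $v_i$ lie in
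$D_0[x,y]$. The lexicographically leading monomials of the nonzero
terms on the right then have distinct exponents modulo~$2$, so they
cannot cancel.

Let $X$ be the locally closed subscheme of the affine space of the
$F$-vector space $V$ whose points in a commutative $F$-algebra $R$ are
\[
  X(R)=\{v\in V_R\mid h(v,v)=0\text{ and }
  D_Rv_1+D_Rv_2+D_Rv_3=D_R\}.
\]

\begin{lemma}
  \label{lem:X}
  The scheme $X$ is smooth and geometrically integral. It has a point
  over $Z$, and a point over a separable field extension $E/F$ of
  degree $p$.
\end{lemma}

\begin{proof}
  Over an algebraic closure of $F$, the algebra $D$ becomes
  $M_r\times M_r$ with the involution $(a,b)\mapsto(b^t,a^t)$. So $X$
  becomes the scheme of pairs of matrices $A\in M_{3r\times r}$,
  $B\in M_{r\times3r}$ of rank $r$ such that $BCA=0$, where $C$ is an
  invertible diagonal matrix. This is a nonempty open subset of a
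  vector bundle over the variety of matrices $A$ of rank $r$, which
  proves the first assertion.

  The center of $D\otimes_FZ$ contains an idempotent $e$ with
  $\overline e=1-e$, and $(e,1-e,0)\in X(Z)$.

  Now let $\ell_1\subset\ell$ be the subfield of degree $p$ over $k_0$.
  Since $F$ is purely transcendental over $k_0$, the algebra
  $E=F\otimes_{k_0}\ell_1$ is a field. The algebra
  $D_E=D\otimes_{k_0}\ell_1$ contains $\ell_1\otimes_{k_0}\ell_1$, whose
  primitive idempotents $e_1$, \ldots, $e_p$ are symmetric. Number them
  so that $je_aj^{-1}=e_{a+1}$, with indices modulo $p$. The elements
  \[
    e_{ab}=j^{a-b}e_b\qquad\text{for $1\leq a,b\leq p$}
  \]
  are matrix units, and $\overline{e_{ab}}=e_{ba}$. Thus $D_E$ contains
  $M_p(k_0)$ as a unital subalgebra, on which the involution is
  transposition.

  The standard bilinear form on $k_0^p$ vanishes on the subspace $I$
  spanned by the $\frac{p-1}2$ vectors $(1,\iota,0,\ldots,0)$,
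  $(0,0,1,\iota,0,\ldots,0)$, and so on. Since
  $3\cdot\frac{p-1}2\geq p$, there is an injective linear map
  $k_0^p\to I^3$. Its components $v_1$, $v_2$, $v_3\in M_p(k_0)$ satisfy
  $v_i^tv_i=0$, and they generate $M_p(k_0)$ as a left ideal. Therefore
  $(v_1,v_2,v_3)\in X(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
  Let $U$ be the open subset of $\mathbb{A}^d_F$ that parametrizes monic
  separable polynomials of degree $d$. Let $Y\to U$ be the Weil
  restriction of $X$ along the universal \'etale cover of degree $d$,
  so that for every commutative $F$-algebra $R$
  \[
    Y(R)=\bigl\{(f,v)\mid f\in U(R),\ v\in X\bigl(R[T]/(f)\bigr)\bigr\}.
  \]
  Over the \'etale cover of $U$ given by ordering the roots, $Y$
  becomes a product with $X^d$. By Lemma~\ref{lem:X}, the morphism
  $Y\to U$ is therefore smooth and surjective, with geometrically
  integral fibers. It follows that $Y$ is smooth and integral, and that
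  its function field
  \[
    k=F(Y)
  \]
  is a regular extension of $F(U)$. Hence the generic polynomial $f$ of
  degree $d$ remains irreducible over $k$, and $L=k[T]/(f)$ is a
  separable field extension of degree $d$. The generic point of $Y$
  yields a point in $X(L)$, so $V_L$ is isotropic.

  It remains to see that $D_k$ is a division algebra and that $V_k$ is
  anisotropic. Since $d$ is odd and $d\geq p$, we can form the \'etale
  $F$-algebra
  \[
    E\times Z^{(d-p)/2}
  \]
  of degree $d$. As $F$ is infinite, this algebra is isomorphic to
  $F[T]/(f_0)$ for some $f_0\in U(F)$. By Lemma~\ref{lem:X}, $X$ has a
  point over it, so $Y(F)\neq\varnothing$. Because $Y$ is smooth, its
  completed local ring at a rational point is a power series ring over
  $F$. Hence $k$ embeds over $F$ into an iterated Laurent series field
  $F((x_1))\cdots((x_m))$. Lemma~\ref{lem:laurent} then shows that $D_k$
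  is a division algebra, necessarily of index $r$, and that $V_k$ is
  anisotropic.
\end{proof}

\begin{remk}
  The Galois closure of $L/k$ has the full symmetric group as Galois
  group, so the example is compatible with Theorem~A. For $r=3$ and
  $d=5$, the special unitary group of $V_k$ is an anisotropic group of
  type~$^2\mathsf{A}_8$ that becomes isotropic over an extension of
  degree prime to both of its torsion primes $2$ and $3$. The point of
  degree $p$ in Lemma~\ref{lem:X} comes from an odd-degree extension
  that lowers the index of $D$. No such extension exists when the index
  is a power of~$2$, which is why the construction says nothing about
  groups of type~$\mathsf{D}$.
\end{remk}

\end{document}
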